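# SPACES OF REAL ALGEBRAIC SUBMANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every compact smooth submanifold of $\mathbb R^n$ is now known to be isotopic to a nonsingular real algebraic set. This leaves two questions. Is the algebraic representative unique up to algebraic deformation, and can it be chosen continuously in families? We answer both affirmatively, in every dimension and codimension. For any nonsingular real algebraic set $X$, the space of polynomial systems defining compact nonsingular subsets of $X$ is weakly homotopy equivalent to a union of components of the space of smooth submanifolds. For $X=\mathbb R^n$ every component occurs.

We also show that two isotopic algebraic submanifolds are fibres of one nonsingular algebraic family over the circle. In $\mathbb R^n$, all the algebraic submanifolds in an isotopy class arise from a single polynomial system by substitution of regular functions.

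**Table of Contents**

1. Introduction.
2. Spaces of smooth submanifolds.
3. Spaces of algebraic submanifolds.
4. Algebraic isotopy.
5. Adjoining variables to a system of equations.
6. Presentations of smooth families.
7. Proof of Theorems 3.3, 3.4 and 3.5.
8. Proof of Theorems 4.1 and 4.3.

A. Appendix: Clean systems.

## §1. Introduction

The problem of making a smooth submanifold algebraic goes back to Seifert [S] and Nash [N]. Tognoli [T] proved that every compact manifold has an algebraic model. Akbulut and King [AK₂] showed that a compact submanifold of $\mathbb R^n$ can be approximated by nonsingular algebraic subsets of $\mathbb R^{n+1}$, and Banecki [Ba₁] has recently removed the extra dimension. In other ambient varieties there are obstructions. (See [Be] for these and for the history.)

These theorems concern the existence of one algebraic representative. Here we treat uniqueness and dependence on parameters. If two nonsingular algebraic sets are smoothly isotopic, are they isotopic through nonsingular algebraic sets? More generally, if a family of them over a sphere extends to a smooth family over the disc, does it extend algebraically?

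For hypersurfaces in $\mathbb R^n$ the Weierstrass theorem settles both questions, since a single equation can be perturbed freely. A submanifold of codimension $k\ge2$ usually needs more than $k$ equations, and a general perturbation of them has no zeros at all. The methods of Nash and Tognoli, even in the relative form of [AK₁], produce sets whose Zariski closures have unwanted real points. General position removes such points only when the dimension, parameters included, is smaller than the codimension. To our knowledge, both questions were open in general for $k\geq 2$.

Let $X$ be a nonsingular real algebraic set. Write $\mathcal S^k(X)$ for the space of compact smooth submanifolds of codimension $k$. Write $\mathcal P^k(X)$ for the space of polynomial systems defining compact nonsingular algebraic subsets of that codimension. Our main result is that the map

$$Z:\mathcal P^k(X)\longrightarrow \mathcal S^k(X)$$

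taking a system to its zero set is a weak homotopy equivalence onto a union of components. (See Theorem 3.3.) Together with Banecki's theorem this gives a weak equivalence

$$\mathcal P^k(\mathbb R^n)\ \simeq\ \coprod_M \operatorname{Emb}(M,\mathbb R^n)/\operatorname{Diff}(M),\tag{1.1}$$

where $M$ runs through the diffeomorphism types of closed $(n-k)$-manifolds. For general $X$ we do not determine which components occur.

In §4 the statement about components is sharpened. Isotopic algebraic submanifolds are fibres of an algebraic family over the circle. Consequently their complexifications can be deformed into one another, with no real singular point appearing, once cycles without real points have been added.

The proof uses two ways of adjoining variables to an overdetermined system while keeping its zero set nonsingular of codimension $k$. The first shows that a smooth family over a disc, lying in an isotopy class with an algebraic member, is the transverse pull-back of one algebraic set. The second corrects an approximate solution of the system to an exact one by a rational formula. This allows us to approximate the pull-back map by regular maps without moving the submanifolds over the boundary.

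Several ingredients have precedents. Extending a local deformation by means of a high power of a function is Gromov's device for localizing sprays [G]. Sprays were brought into real approximation theory by Bochnak and Kucharz [BK], and approximation of maps with exact interpolation is studied in [Ba₂]. Moving a subvariety by perturbing a complete intersection that contains it is Hironaka's method [H], developed over $\mathbb R$ by Benoist [Be]. The estimate in Lemma 5.1 is of the kind found in Tougeron's implicit function theorem [Tou].

## §2. Spaces of smooth submanifolds

We first fix notation and recall some standard facts. Let $X\subset\mathbb R^N$ be a nonsingular real algebraic set of pure dimension $n$, not necessarily compact, and fix $1\le k\le n$. Let $\mathcal S=\mathcal S^k(X)$ be the space of compact smooth submanifolds without boundary of codimension $k$, with the $C^\infty$ topology [KM, §44]. It is metrizable, and we fix a metric. Two submanifolds are **isotopic** if they lie in the same component.

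Let $T$ be a compact metric space. A **smooth family** over $T$ is a map $(t,x)\mapsto a_t(x)$, defined on $T\times X$ or on an open subset of it, all of whose derivatives in $x$ exist and are jointly continuous. Convergence of smooth families means uniform convergence of all these derivatives on compact sets. A **polynomial family** is a polynomial in $x$ whose coefficients are continuous functions of $t$.

**(2.1) Charts.** Identify a tubular neighborhood of $M_0\in\mathcal S$ with the normal bundle of $M_0$. The graphs of smooth sections form an open subset of $\mathcal S$, homeomorphic to the space of sections.

**(2.2) Nearby families.** Let $M:T\to\mathcal S$ be continuous. If a continuous family $M'$ is uniformly close enough to $M$, then $M'_t$ is the graph of a small normal field along $M_t$. Scaling these fields gives a small homotopy from $M$ to $M'$, stationary wherever $M_t=M'_t$. Moreover, $M_t\subset M'_t$ implies $M_t=M'_t$.

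**(2.3) Transversality.** Let $y_t:X\to Y$ be a smooth family transverse to a closed submanifold $B$ of codimension $k$. Suppose that all the sets $y_t^{-1}(B)$ lie in the interior of a compact set $Q$. Then they vary continuously in $\mathcal S$. Any family $y'$ sufficiently close to $y$ on $Q$ is transverse to $B$ there, and the sets $Q\cap (y'_t)^{-1}(B)$ form a nearby family in $\mathcal S$.

The following existence theorem is used only in Corollary 3.6.

**Theorem 2.4** ([Ba₁]). *Every compact smooth submanifold of $\mathbb R^n$ of positive codimension can be carried, by an arbitrarily small isotopy, to the real locus of a nonsingular algebraic subset of $\mathbb C^n$ defined over $\mathbb R$.*

## §3. Spaces of algebraic submanifolds

**Definition 3.1.** A smooth map $\Phi:Y\to\mathbb R^m$ on a manifold $Y$ is a **clean system** if its zero set $Z(\Phi)$ is a submanifold of codimension $k$ and $d\Phi$ has rank $k$ at every point of $Z(\Phi)$.

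If $\Phi$ is clean, a composite $\Phi\circ y$ is clean exactly when $y$ is transverse to $Z(\Phi)$. The zero sets of clean polynomial systems on $X$ are exactly the nonsingular algebraic subsets of codimension $k$. (See Lemma A.1.)

**Definition 3.2.** Let $\mathcal P_d$ be the set of clean systems $f=(f_1,\dots,f_d)$ of polynomial functions of degree at most $d$ on $X$ such that
$$|f(x)|\ge 1/d\qquad\text{whenever } |x|\ge d.$$
Give it the coarsest topology for which $f$, as a vector in a finite-dimensional space, and $Z(f)\in\mathcal S$ vary continuously. Appending a zero embeds $\mathcal P_d$ in $\mathcal P_{d+1}$. The **space of polynomial systems** is the colimit
$$\mathcal P=\mathcal P^k(X)=\varinjlim_d\mathcal P_d .$$

A map from a compact space to $\mathcal P$ is a map to some $\mathcal P_d$. It is therefore a continuous family of algebraic submanifolds with continuously varying equations of bounded degree.

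Let $\mathcal A\subset\mathcal S$ be the subspace of nonsingular algebraic sets, and let $\mathcal S_{\rm alg}$ be the union of the components of $\mathcal S$ that meet $\mathcal A$. Every $V\in\mathcal A$ is $Z(f)$ for some $f\in\mathcal P$. Indeed, generators of its ideal satisfy the bound at infinity after multiplication by a power of $1+|x|^2$ [BCR, §2.6].

**Theorem 3.3.** *The map $Z:\mathcal P\to\mathcal S_{\rm alg}$ is a weak homotopy equivalence.*

The same holds if the equations are forgotten.

**Theorem 3.4.** *The subspace $\mathcal A$ is dense in $\mathcal S_{\rm alg}$, and its inclusion is a weak homotopy equivalence.*

Both results follow from an extension theorem. Let $D$ be the closed unit disc in $\mathbb R^j$, where $j\ge0$.

**Theorem 3.5.** *Let $M:D\to\mathcal S_{\rm alg}$ and $f:\partial D\to\mathcal P$ be continuous, with $Z(f_t)=M_t$ for $t\in\partial D$. For every $\varepsilon>0$, the map $f$ has a continuous extension $F:D\to\mathcal P$ such that $Z(F_t)$ is within $\varepsilon$ of $M_t$ for all $t\in D$.*

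These theorems are proved in §7. Theorem 2.4 says that $\mathcal S_{\rm alg}=\mathcal S$ when $X=\mathbb R^n$, so we obtain (1.1).

**Corollary 3.6.** *For $1\le k\le n$, the map $\mathcal P^k(\mathbb R^n)\to\mathcal S^k(\mathbb R^n)$ is a weak homotopy equivalence.*

## §4. Algebraic isotopy

Theorem 3.3 joins two isotopic algebraic sets by a continuous path of polynomial systems. The dependence on the parameter can also be made algebraic. Let $S^1\subset\mathbb R^2$ be the unit circle.

**Theorem 4.1.** *Let $V_-,V_+\in\mathcal A$ be isotopic. There is a compact nonsingular algebraic set $W\subset X\times S^1$ such that $W\to S^1$ is a submersion whose fibres over $(\pm1,0)$ are $V_\pm$.*

Smooth isotopy does not imply rigid isotopy, even for plane curves of the same degree [R]. The next result shows what remains true in every codimension if one allows non-real singularities and components without real points.

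**Corollary 4.2.** *Let $X$ be the real locus of a smooth projective variety $\overline X$ over $\mathbb R$. Let $V_\pm\in\mathcal A$ be isotopic, with Zariski closures $\overline V_\pm\subset\overline X$. There is a flat family of subschemes of $\overline X$ over $\mathbb P^1_{\mathbb R}$ such that:*

1. *every real fibre is smooth at all its real points;*
2. *two real fibres have cycles $\overline V_-+E_-$ and $\overline V_++E_+$, where the $E_\pm$ are effective cycles whose supports have no real points.*

**Proof.** Identify $S^1$ with $\mathbb P^1(\mathbb R)$, and let $\overline W\subset\overline X\times\mathbb P^1$ be the reduced Zariski closure of $W$. Its real locus is $W$, and its projection to $\mathbb P^1$ is smooth along $W$. Every component of $\overline W$ meets $W$, and hence dominates $\mathbb P^1$. The projection is therefore flat, and (1) holds.

A component of a real fibre that passes through a real point is smooth there. It thus has multiplicity one, and its real points are Zariski dense in it. Such components make up the closure of the real locus of the fibre, which proves (2). $\square$

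In Euclidean space one system suffices for a whole isotopy class, with no restriction on the degrees of its members.

**Theorem 4.3.** *Let $V\subset\mathbb R^n$ be a compact nonsingular algebraic set of codimension $k$. There is a clean polynomial system $\Psi$ on some $\mathbb R^n\times\mathbb R^\mu$ with the following property. Every nonsingular algebraic set $V'$ isotopic to $V$ has the form*
$$V'=\{x:\Psi(x,w(x))=0\}$$
*for a regular map $w:\mathbb R^n\to\mathbb R^\mu$ whose graph is transverse to $Z(\Psi)$.*

Theorems 4.1 and 4.3 are proved in §8.

## §5. Adjoining variables to a system of equations

In this section $Y$ is a nonsingular real algebraic set and $\Phi:Y\to\mathbb R^m$ is a clean polynomial system, written as a column. We may assume $m\ge k$. Put
$$e=k+2.$$

**Lemma 5.1.** *Let $A$ and $C$ be polynomial matrices on $Y$ of sizes $k\times m$ and $m\times k$. Let $g$ be a polynomial such that $g\Phi=CA\Phi$. Then*
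$$\Phi'(y,q)=\big(A\Phi+g^eq,\ \ \Phi+g^{e-1}Cq\big)$$
*is a clean system on $Y\times\mathbb R^k$.*

**Proof.** Call the two blocks $P'$ and $R'$. They satisfy
$$gR'=CP'.\tag{5.1}$$
Where $g\ne0$, we have $Z(\Phi')=Z(P')$, and $P'$ is a submersion in the variable $q$. So $\Phi'$ is clean there.

Let $(y_0,q_0)$ be a zero of $\Phi'$ with $g(y_0)=0$. Then $\Phi(y_0)=0$. Let $u$ consist of $k$ components of $\Phi$ with independent differentials at $y_0$. Let $u'$ and $C_u$ be the corresponding rows of $R'$ and $C$, so that
$$u'=u+g^{k+1}C_uq .$$
At $(y_0,q_0)$ we have $du'=du$. It therefore suffices to prove that $\Phi'$ vanishes on $Z(u')$ near this point.

Near $y_0$ we have $Z(u)=Z(\Phi)$, so $A\Phi=bu$ for a smooth square matrix $b$. The hypothesis gives $(C_ub-gI)u=0$. Differentiating at points of $Z(u)$ shows that $C_ub=gI$ on $Z(u)$. Hence
$$\det C_u\,\det b=g^k+O(|u|).$$
On $Z(u')$ near $(y_0,q_0)$ we have $|u|=O(|g|^{k+1})$, so the right side is $g^k(1+O(|g|))$.

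At a nearby point of $Z(u')$ with $g\ne0$, the matrix $C_u$ is thus invertible. By (5.1), $C_uP'=gu'=0$, so $P'=0$ and then $R'=0$. At a nearby point of $Z(u')$ with $g=0$, we have $u=0$, so $\Phi=0$ and $\Phi'=0$. $\square$

We now construct $g$ and $C$ for a variable matrix $A$. Lemma A.1 provides finitely many identities
$$h_\alpha\Phi=b_\alpha u_\alpha .$$
Here $u_\alpha$ consists of $k$ components of $\Phi$, the $b_\alpha$ are polynomial $m\times k$ matrices, and the polynomials $h_\alpha$ have no common zero on $Z(\Phi)$. Differentiating and comparing ranks gives
$$\operatorname{im}b_\alpha(y)=\operatorname{im}d\Phi(y)\qquad\text{if }\ \Phi(y)=0\ \text{ and }\ h_\alpha(y)\ne0.\tag{5.2}$$

Let $\operatorname{Mat}$ be the space of real $k\times m$ matrices $A$. On $Y\times\operatorname{Mat}$ set
$$g_0=\sum_\alpha h_\alpha^2\det(Ab_\alpha)^2,\qquad C_0=\sum_\alpha h_\alpha^2\det(Ab_\alpha)\,b_\alpha\operatorname{adj}(Ab_\alpha).$$
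The identities for the adjugate, together with $h_\alpha\Phi=b_\alpha u_\alpha$, give
$$C_0A\Phi=g_0\Phi,\qquad AC_0=g_0I.\tag{5.3}$$

**Construction 5.2.** Apply Lemma 5.1 on $Y\times\operatorname{Mat}$ with
$$g=g_0+|A\Phi|^2,\qquad C=C_0+\Phi\,(A\Phi)^{T}.$$
This gives a clean system $\Phi^*$ on $Y\times\operatorname{Mat}\times\mathbb R^k$. We have $g(y,A)>0$ if $A\Phi(y)\ne0$. By (5.2), the same holds if $\Phi(y)=0$ and $A\,d\Phi(y)$ has rank $k$.

**Construction 5.3.** On $Y\times\operatorname{Mat}\times\mathbb R^k$ set
$$\Phi^+=\Phi+g_0^{e-1}C_0q .$$
By (5.3), the system that Lemma 5.1 associates to $g_0$ and $C_0$ is $(A\Phi^+,\Phi^+)$. Hence $\Phi^+$ is clean. It still has $m$ components.

The function $g_0$ has a useful factorization. Let $\pi$ be an orthogonal projector of rank $k$ on $\mathbb R^m$, and let $B\in\operatorname{Mat}$. Write $\pi=EE^T$ with $E$ of size $m\times k$. Then $\det(B\pi b_\alpha)=\det(BE)\det(E^Tb_\alpha)$, and therefore
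$$g_0(y,B\pi)=\det(B\pi B^T)\,U(y,\pi),\qquad U(y,\pi)=\sum_\alpha h_\alpha^2\det(b_\alpha^T\pi b_\alpha).\tag{5.4}$$
By (5.2), $U(y,\pi)>0$ if $\Phi(y)=0$ and $\pi$ is injective on $\operatorname{im}d\Phi(y)$.

Now iterate Construction 5.3 a total of $s=\binom mk$ times:
$$Y_0=Y,\qquad \Phi_0=\Phi,\qquad Y_i=Y_{i-1}\times\operatorname{Mat}\times\mathbb R^k,\qquad \Phi_i=\Phi_{i-1}^+ .$$
Put $\Phi^\sharp=\Phi_s$, and let $U_i$ be the polynomial $U$ associated with $\Phi_{i-1}$. For all matrices $A_1,\dots,A_i$ we have
$$\Phi_i(y,A_1,0,\dots,A_i,0)=\Phi(y).\tag{5.5}$$
If $\Phi(y)=0$, the image of $d\Phi_i$ at such a point contains $\operatorname{im}d\Phi(y)$. Both spaces have dimension $k$, so they are equal. Consequently
$$U_i\big((y,A_1,0,\dots,A_{i-1},0),\pi\big)>0\tag{5.6}$$
whenever $\Phi(y)=0$ and $\pi$ is injective on $\operatorname{im}d\Phi(y)$.

The next result is the rational formula that produces exact zeros. Let $B_1,\dots,B_s$ be the coordinate projections $\mathbb R^m\to\mathbb R^k$, and put
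$$\gamma_i(\pi)=\det(B_i\pi B_i^T),\qquad \Gamma(\pi)=\sum_i\gamma_i(\pi)^e .$$
For an orthogonal projector of rank $k$, the $\gamma_i$ are nonnegative and have sum $1$. Thus $\Gamma>0$.

**Proposition 5.4.** *Let $y\in Y$, and let $\pi$ be an orthogonal projector of rank $k$. Starting from $y_0=y$, define*
$$y_i=(y_{i-1},B_i\pi,q_i),\qquad q_i=-\frac{B_i\pi\,\Phi(y)}{\Gamma(\pi)\,U_i(y_{i-1},\pi)^e}.$$
*If none of the denominators vanishes, then $\Phi^\sharp(y_s)=0$.*

**Proof.** Put $\lambda_i=\Gamma^{-1}\sum_{l>i}\gamma_l^e$, so that $\lambda_0=1$ and $\lambda_s=0$. We prove by induction that
$$\Phi_i(y_i)=\lambda_i\Phi(y).$$
Let $g$ and $C$ be the values at $(y_{i-1},B_i\pi)$ of the data $g_0$ and $C_0$ associated with $\Phi_{i-1}$. By (5.4), $g=\gamma_iU_i$.

If $\gamma_i=0$, then $g=0$ and $\lambda_i=\lambda_{i-1}$, so neither side changes. If $\gamma_i\ne0$, then $\lambda_{i-1}\ne0$. Apply (5.3) to $\Phi_{i-1}(y_{i-1})=\lambda_{i-1}\Phi(y)$ and cancel $\lambda_{i-1}$. This gives $CB_i\pi\,\Phi(y)=g\,\Phi(y)$. Hence
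$$g^{e-1}Cq_i=-\frac{g^e}{\Gamma U_i^e}\,\Phi(y)=-\frac{\gamma_i^e}{\Gamma}\,\Phi(y)=(\lambda_i-\lambda_{i-1})\,\Phi(y).\qquad\square$$

## §6. Presentations of smooth families

**Definition 6.1.** A **presentation** of a continuous family $M:D\to\mathcal S$ is a pair $(\Phi,\sigma)$ such that:

1. $\Phi$ is a clean polynomial system on some $X\times\mathbb R^\nu$, and $|\Phi(x,0)|$ is bounded away from zero outside a compact subset of $X$;
2. $\sigma_t:X\to\mathbb R^\nu$ is a smooth family with compact support in $D\times X$;
3. for each $t$, the system $\varphi_t(x)=\Phi(x,\sigma_t(x))$ is clean, with zero set $M_t$.

We identify a family $M$ with the subset $\{(t,x):x\in M_t\}$ of $D\times X$.

**Lemma 6.2.** *Let $M$ and $M'$ be families that coincide outside a compact set $K\subset D\times X$. Suppose that on a neighborhood $\Omega$ of $K$ they are the zero sets of smooth families of clean systems*
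$$p,p':\Omega\to\mathbb R^k,$$
*with $p=p'$ outside $K$. If $M$ has a presentation, so does $M'$.*

**Proof.** Let $(\Phi,\sigma)$ present $M$. By Lemma A.2, $p=A\varphi$ on $\Omega$ for a smooth family of matrices $A$. Multiply $A$ by a cutoff function, so that it has compact support and the identity still holds near $K$.

Consider the function $g$ of Construction 5.2, evaluated at $(x,\sigma_t(x),A_t(x))$. It is positive near $K$. Indeed, $A\varphi=p\ne0$ off $M$, while $A\,d\varphi=dp$ has rank $k$ on $M$. We may therefore define a smooth family by
$$q=(p'-p)/g^e\ \text{ near }K,\qquad q=0\ \text{ outside }K.$$

Substitute $(\sigma,A,q)$ into $\Phi^*$. By (5.1) the result near $K$ is $(p',Cp'/g)$, and outside $K$ it is $(A\varphi,\varphi)$. It is clean, with zero set $M'$. Finally, $\Phi^*(x,0)=(0,\Phi(x,0))$, so condition (1) persists. $\square$

**Proposition 6.3.** *Every continuous family $M:D\to\mathcal S_{\rm alg}$ has a presentation.*

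**Proof.** Since $D$ is contractible, there is a homotopy $M_{t,r}$, $0\le r\le1$, from a constant family $V\in\mathcal A$ to $M$. The constant family has a presentation with $\nu=0$. We pass from it to $M$ by finitely many applications of Lemma 6.2.

Choose a partition of unity $\rho_1,\dots,\rho_a$ on $D$ and an integer $b$. Let $r_0=0,r_1,\dots,r_{ab}=1$ be the partial sums of the sequence $\rho_1/b,\dots,\rho_a/b$ repeated $b$ times. Two consecutive functions $r_{i-1},r_i$ take values in a common interval of length $1/b$, and they agree outside the support of one $\rho_l$. Take the supports small and $b$ large. By compactness, over a neighborhood $T'$ of that support both families
$$t\mapsto M_{t,r_{i-1}(t)},\qquad t\mapsto M_{t,r_i(t)}$$
then lie in a single chart (2.1). It suffices to treat one such pair.

Over $T'$ the two families are graphs of sections $\xi_t,\xi'_t$ of the normal bundle of some $M_0$. Use a partition of unity on $M_0$ to pass from $\xi$ to $\xi'$ in finitely many steps. We may then assume that $\xi'-\xi$ has compact support $\Sigma\subset T'\times O$, where the bundle is trivial over the open set $O\subset M_0$.

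Use coordinates $(z,v)\in O\times\mathbb R^k$ on this part of the tubular neighborhood. Choose an open ball in $\mathbb R^k$ containing the values of $\xi$ and $\xi'$ on $\Sigma$. Choose a compactly supported smooth function $\beta:\mathbb R^k\to[0,1]$ equal to $1$ on that ball. Put
$$p=v-\xi_t(z),\qquad p'=p-\beta(v)\big(\xi'_t(z)-\xi_t(z)\big).$$
Over $\Sigma$, any zero of $p'$ lies on the segment from $\xi_t(z)$ to $\xi'_t(z)$, hence in the ball. Thus $p'$ equals $v-\xi'_t(z)$ near each of its zeros, and its zero set is the graph of $\xi'$. Lemma 6.2 applies with $K=\Sigma\times\operatorname{supp}\beta$. $\square$

## §7. Proof of Theorems 3.3, 3.4 and 3.5

For a compact parameter space $T$, let $\mathcal R(T)$ be the ring of quotients of polynomial families whose denominators are bounded below on $T\times X$ by a positive constant. An element that is itself bounded below by a positive constant is invertible in this ring. Every element grows at most polynomially in $x$, uniformly in $t$.

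**Proposition 7.1.** *Let $(\Phi,\sigma)$ present $M:D\to\mathcal S$, and let $f:\partial D\to\mathcal P$ be continuous with $Z(f_t)=M_t$. Let $\Phi^\sharp$, on $X\times\mathbb R^\mu$, be the system constructed from $\Phi$ in §5. For every $\varepsilon>0$ there is $w\in\mathcal R(D)^\mu$ such that the systems*
$$\widehat F_t(x)=\Phi^\sharp(x,w_t(x))$$
*have the following properties:*

1. *they are clean, and uniformly bounded away from zero outside a compact subset of $X$;*
2. *$Z(\widehat F_t)$ is within $\varepsilon$ of $M_t$ for all $t\in D$;*
3. *$Z(\widehat F_t)=M_t$ for $t\in\partial D$.*

**Proof.** Put $T=\partial D$ and $K=\{(t,x):t\in T,\ x\in M_t\}$. If $a\in\mathcal R(T)$ has no zero on $K$, set
$$a^\dagger=\frac{a}{a^2+|f|^2}.$$
The denominator is positive everywhere and bounded away from zero at infinity. So $a^\dagger\in\mathcal R(T)$, and $a^\dagger=1/a$ on $K$.

*Step 1. An algebraic family of projectors.* By Lemma A.2 we can write $\varphi_t=H_tf_t$ for $t\in T$, where $H$ is a smooth family of matrices. At a point of $K$ put
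$$L=\operatorname{im}d\varphi_t(x)=\operatorname{im}d\Phi(x,\sigma_t(x)).$$
Choose finitely many polynomial vector fields that span the tangent space of $X$ at every point. Let $\nabla f$ be the matrix of derivatives of $f$ along them. On $K$ this matrix has rank $k$, and $H\nabla f$ has image $L$.

Choose a polynomial family $\widetilde H$ close to $H$ on $K$, and put $J=\widetilde H\,\nabla f$. If the approximation is close enough, then at every point of $K$ the matrix $J$ has rank exactly $k$, and orthogonal projection onto its image is injective on $L$.

Let $G=JJ^T$, and let $c_i$ be the $i$-th elementary symmetric function of its eigenvalues, with $c_0=1$. Each $c_i$ is a polynomial in the entries of $G$, and $c_k>0$ on $K$. Define a matrix over $\mathcal R(T)$ by
$$\pi=c_k^\dagger\sum_{i=1}^k(-1)^{i-1}c_{k-i}\,G^i .$$
On $K$, each nonzero eigenvalue $\zeta$ of $G$ satisfies $\sum_{i=0}^k(-1)^ic_{k-i}\zeta^i=0$. Hence $\pi$ restricts on $K$ to the orthogonal projector onto $\operatorname{im}J$. We keep $\pi$ fixed from now on.

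*Step 2. Exact solution over the boundary.* By Lemma A.3, choose sequences of polynomial families $\tau^l\to\sigma$ over $D$ and $H^l\to H$ over $T$. Over $T$ put
$$r^l=\Phi(x,\tau^l)-H^lf .$$
Then $r^l\to0$, and $r^l=\Phi(x,\tau^l)$ on $K$. Starting from $y^l_0=(x,\tau^l)$, define successively
$$q_i^l=-\,\Gamma(\pi)^\dagger\,\big(U_i(y^l_{i-1},\pi)^\dagger\big)^e\,B_i\pi\,r^l,\qquad y^l_i=(y^l_{i-1},B_i\pi,q^l_i).$$

We claim that these expressions are defined for large $l$, and that $q^l_i\to0$. Assume this for the indices below $i$. Then
$$y^l_{i-1}\longrightarrow(x,\sigma,B_1\pi,0,\dots,B_{i-1}\pi,0).$$
By (5.6), $U_i(y^l_{i-1},\pi)$ converges to a smooth family that is positive on $K$. So $U_i(y^l_{i-1},\pi)^\dagger$ is defined for large $l$ and converges. Since $r^l\to0$, the claim follows.

On $K$ our formulas are those of Proposition 5.4. Therefore
$$\Phi^\sharp(y^l_s)=0\quad\text{on }K.\tag{7.1}$$

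*Step 3. Extension over the disc.* Choose a continuous function $\chi:D\to[0,1]$ that equals $1$ on $T$ and vanishes near $0$. Extend each $a\in\mathcal R(T)$ to $D$ by
$$\bar a_t=\chi(t)\,a_{t/|t|}.$$
This belongs to $\mathcal R(D)$, because its denominator can be interpolated to $1$ in the region where $\chi=0$. Also put
$$\psi_t=\chi(t)\,|f_{t/|t|}|^2+1-\chi(t).$$
If $D$ is a point, we read $\bar a=0$ and $\psi=1$. Define
$$w^l=\big(\tau^l,\ B_1\bar\pi,\ \bar q^{\,l}_1,\ \dots,\ B_s\bar\pi,\ \bar q^{\,l}_s\big)\in\mathcal R(D)^\mu .$$
These families converge to $w^\infty=(\sigma,B_1\bar\pi,0,\dots,B_s\bar\pi,0)$. By (5.5),
$$\Phi^\sharp(x,w^\infty_t(x))=\varphi_t(x).$$
Thus the graph of $w^\infty_t$ is transverse to $Z(\Phi^\sharp)$ and meets it exactly over $M_t$.

*Step 4. Control at infinity.* Choose $R$ and $c>0$ so that the support of $\sigma$ and all the $M_t$ lie in $\{|x|<R\}$, and so that $|\Phi(x,0)|\ge c$ and $\psi\ge c$ for $|x|\ge R$. In the latter region, (5.5) gives $\Phi^\sharp(x,\lambda w^\infty)=\Phi(x,0)$ for every scalar $\lambda$.

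Fix $l$ so large that the following two conditions hold.

- On $\{|x|\le R\}$, the systems $\Phi^\sharp(x,w^l_t)$ are clean and their zero sets are as close to $M_t$ as we wish. This is possible by (2.3).
- We have $|\Phi^\sharp(x,\lambda w^l_t)|\ge c/2$ for $R\le|x|\le3R$ and $0\le\lambda\le1$.

For an integer $b$ put
$$\kappa_b=\Big(1+\psi\,\big(|x|/2R\big)^{2b}\Big)^{-1}\in\mathcal R(D).$$
Then $0<\kappa_b\le1$, and $\kappa_b=1$ on $K$. As $b\to\infty$, $\kappa_b$ tends to $1$ with all derivatives on $\{|x|\le R\}$. For $|x|\ge3R$, polynomial growth gives constants $C_1,C_2,a$, independent of $b$ and $t$, such that
$$\big|\Phi^\sharp(x,\kappa_bw^l)-\Phi(x,0)\big|\le C_1\,\kappa_b\,|x|^a\le C_2\,|x|^a\big(|x|/2R\big)^{-2b}.$$
The right side tends to zero uniformly on this region.

Hence $w=\kappa_bw^l$ satisfies (1) and (2) for large $b$. By (7.1), $M_t\subset Z(\widehat F_t)$ for $t\in T$. If the approximation is close enough, (2.2) gives (3). $\square$

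**Proof of Theorem 3.5.** Present $M$ by Proposition 6.3 and apply Proposition 7.1. Multiply $\widehat F$ by a common denominator of its components. By property (1) and (2.3), the result is a continuous map $D\to\mathcal P$, which we still call $\widehat F$.

For $t\in\partial D$, the systems $\widehat F_t$ and $f_t$ have the same zero set. Pad them to the same length and join them by the linear segments
$$(\widehat F_t,0)\ \to\ (\widehat F_t,f_t)\ \to\ (0,f_t)\ \to\ (f_t,f_t)\ \to\ (f_t,0).$$
Every system on this path has $\widehat F_t$ or $f_t$ as one block, and the other block vanishes on $M_t$. The path therefore lies in $\mathcal P$ and has constant zero set. Shrink the domain of $\widehat F$ slightly and insert this homotopy in a collar of $\partial D$. If the collar is thin enough, the resulting extension $F$ has zero sets within $\varepsilon$ of $M$. $\square$

**Proof of Theorem 3.3.** Take $\varepsilon$ small in Theorem 3.5. By (2.2), $Z\circ F$ is homotopic to $M$ relative to $\partial D$. This lifting property, for discs of all dimensions $j\ge0$, says that $Z$ is a weak homotopy equivalence. $\square$

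**Proof of Theorem 3.4.** The case $j=0$ of Theorem 3.5 gives density. Let $j\ge1$, and let $M:D\to\mathcal S_{\rm alg}$ send $\partial D$ into $\mathcal A$. We must deform $M$ into $\mathcal A$ relative to $\partial D$.

Give the open disc a locally finite triangulation, and put $\eta(t)=1-|t|$. Suppose that the family, as deformed so far, lifts to $\mathcal P$ over the $(i-1)$-skeleton. Apply Theorem 3.5 and (2.2) to each $i$-simplex. This gives a homotopy on the $i$-skeleton that moves the value at $t$ by less than $\eta(t)$ and ends at a family that lifts.

Extend this homotopy over the open disc. The same bound holds on a neighborhood of the skeleton. It holds everywhere once the time parameter is multiplied by a cutoff function supported in that neighborhood and equal to $1$ on the skeleton.

After the stages $i=0,\dots,j$, the family takes values in $\mathcal A$, and its value at $t$ has moved by less than $(j+1)\eta(t)$. The homotopy therefore extends continuously to $D$ and is stationary on $\partial D$. $\square$

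## §8. Proof of Theorems 4.1 and 4.3

**Proof of Theorem 4.1.** Take $D=[-1,1]$, a path $M$ from $V_-$ to $V_+$, and systems $f_{\pm1}\in\mathcal P$ defining its ends. Present $M$ by Proposition 6.3.

Follow the proof of Proposition 7.1, choosing the $\tau^l$ polynomial in $t$ as well as in $x$. In Step 3 use instead
$$\bar a_t=\tfrac{1-t}2\,a_{-1}+\tfrac{1+t}2\,a_1,\qquad \psi_t=\tfrac{1-t}2\,|f_{-1}|^2+\tfrac{1+t}2\,|f_1|^2 .$$
This extension preserves convergence. The function $\psi$ is nonnegative, vanishes on $K$, and is bounded away from zero at infinity. These were the only properties used.

Now $w$ is rational in $(t,x)$, with denominators positive on $D\times X$. Clearing denominators in $\Phi^\sharp(x,w_t(x))$ gives a polynomial system $F(t,x)$. Put
$$W=\{(x,(a,b))\in X\times S^1:F(a,x)=0\}.$$
The map $(x,(a,b))\mapsto(x,w_a(x))$ is transverse to $Z(\Phi^\sharp)$ already on each slice $X\times\{(a,b)\}$. So $F$ is clean on $X\times S^1$, and $W\to S^1$ is a submersion. The set $W$ is nonsingular by Lemma A.1. It is compact by property (1) of Proposition 7.1, and it has the required fibres by property (3). $\square$

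**Proof of Theorem 4.3.** Choose $f\in\mathcal P$ defining $V$. The system $\Phi(x,v)=f(x+v)$ is clean on $\mathbb R^n\times\mathbb R^n$. Put $\Psi=\Phi^\sharp$.

Let $V'$ be a nonsingular algebraic set isotopic to $V$. By isotopy extension, $V'=\theta^{-1}(V)$ for a compactly supported diffeomorphism $\theta$ of $\mathbb R^n$. The pair $(\Phi,\theta-\mathrm{id})$ presents the constant family $V'$ over $[-1,1]$. Apply Proposition 7.1, with a system defining $V'$ at both ends, and take $w=w_1$. $\square$

## §A. Appendix: Clean systems

**Lemma A.1.** *Let $\Phi$ be a clean polynomial system on a nonsingular real algebraic set $Y$. Then $Z(\Phi)$ is a nonsingular algebraic set. There are finitely many polynomial identities $h_\alpha\Phi=b_\alpha u_\alpha$, where $u_\alpha$ consists of $k$ components of $\Phi$ and the $h_\alpha$ have no common zero on $Z(\Phi)$. Conversely, generators of the ideal of a nonsingular algebraic subset of codimension $k$ form a clean system.*

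**Proof.** At $y\in Z(\Phi)$ choose $k$ components $u$ with independent differentials. Then $Z(u)=Z(\Phi)$ near $y$. Let $\mathcal O$ be the algebraic local ring of $Y$ at $y$. The ring $\mathcal O/(u)$ is regular, and its completion is the ring of Taylor series on the manifold $Z(u)$ at $y$.

A polynomial vanishing on $Z(\Phi)$ has zero Taylor series there. By Krull's intersection theorem it belongs to $(u)\mathcal O$. Thus $u$ generates the ideal of $Z(\Phi)$ in $\mathcal O$, which proves nonsingularity.

Clearing denominators gives $h\Phi=bu$ with $h(y)\ne0$. Finitely many such identities suffice because $Z(\Phi)$ is Noetherian. The converse is the Jacobian criterion. $\square$

**Lemma A.2.** *Let $\varphi$ be a smooth family of clean systems on $X$ whose zero sets $M_t$ vary continuously in $\mathcal S$. Let $p$ be a smooth family on an open set $\Omega\subset T\times X$ that vanishes on $M\cap\Omega$. Then $p=A\varphi$ for a smooth family of matrices $A$ on $\Omega$.*

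**Proof.** By a partition of unity the problem is local. Off $M$, take $A=p\,\varphi^T/|\varphi|^2$.

Near a point $(t_0,x_0)$ of $M$, choose $k$ components $u_t$ of $\varphi_t$ with independent differentials. Complete them by $n-k$ fixed functions to a family of local coordinates. Since $M_t$ is close to $M_{t_0}$, it is given in these coordinates by $u_t=0$. Hadamard's integral formula writes $p_t$ as a combination of the components of $u_t$, with coefficients that form a smooth family. $\square$

**Lemma A.3.** *Every smooth family on $T\times X$ is a limit of polynomial families. If $T$ is an interval, these can be chosen polynomial in $t$ as well.*

**Proof.** Fix a compact subset of $X$, an order of differentiation, and an error. For each $t_0$, the function $a_{t_0}$ extends smoothly to $\mathbb R^N$, and the Weierstrass theorem approximates it by a polynomial within this error. The same polynomial serves for all $t$ near $t_0$. Combine finitely many of these polynomials by a partition of unity on $T$. On an interval, approximate the resulting coefficients uniformly by polynomials in $t$. $\square$
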